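\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cube}{\mathrm{B}^n}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Degree bounds in the presence of zeros]{Polynomial degree bounds for Hilbert's 17th problem in the presence of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nonnegative form becomes a sum of squares after multiplication by a nonzero sum of squares. For positive definite forms of degree $d$ in $n$ variables, Reznick showed that a multiplier of degree $O(nd^2K)$ suffices, where $K=f_{\max}/f_{\min}$. This says nothing once the form has a zero. We prove the bound $O(nd^2K^6)$ for every form that grows quadratically, with condition number $K$, away from its zero set, which may have any dimension. For degenerate zeros of any fixed order with matching growth, the bound remains polynomial in $n$, $d$ and $K$. On the hypercube we obtain exact Krivine--Stengle certificates of degree $O(n^2dK^4)$ under quadratic growth. The proofs rest on Skoda's division theorem. We also show that denominators do not make Putinar-type certificates exact: for $(1-x_1^2)(1-x_2^2)+\eps$ the optimal degree is $\Theta(\log(1/\eps))$.
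\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be the cone of sums of squares in $\R[x]=\R[x_1,\dots,x_n]$. Describe the hypercube $\cube=[-1,1]^n$ by $g_i=1-x_i^2\ge0$, and put $g_I=\prod_{i\in I}g_i$ and $g_0=1$. Its truncated quadratic module and preordering are
\begin{align*}
\Q_r&=\Big\{\sum_{i=0}^n\sigma_ig_i:\ \sigma_i\in\Sigma,\ \deg(\sigma_ig_i)\le r\Big\},\\
\T_r&=\Big\{\sum_{I\subseteq[n]}\sigma_Ig_I:\ \sigma_I\in\Sigma,\ \deg(\sigma_Ig_I)\le r\Big\}.
\end{align*}
If $f\ge0$ on $\cube$ and $\eps>0$, then $f+\eps$ lies in both cones for large $r$ \cite{Put,Sch}. Baldi and Slot \cite{BS} gave upper and lower bounds for this degree in the case of $\Q_r$. The worst-case order is now known to be $\eps^{-1/4}$ \cite{TB}. In particular, these cones cannot in general certify a polynomial that has zeros.

Exact certificates require denominators. By the Krivine--Stengle Positivstellensatz \cite{Kri,Ste}, every $f\ge0$ on $\cube$ satisfies, for some $r$,
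\begin{equation}\label{eq:cert}
pf=q,\qquad p,q\in\T_r,\quad p\ne0.
\end{equation}
Conversely, \eqref{eq:cert} proves that $f\ge0$ on $\cube$. The unconstrained version, with $p,q\in\Sigma$, is Artin's solution of Hilbert's 17th problem \cite{Art}. The degree of such certificates is much less well understood. The general bound of Lombardi, Perrucci and Roy \cite{LPR} is a tower of five exponentials. Reznick's polynomial bound \cite{Rez} is proportional to $f_{\max}/f_{\min}$, so it is infinite as soon as $f$ has a zero. Yet to certify the exact minimum of an optimization problem is to certify a polynomial with zeros.

\subsection{Our contributions}
We replace $f_{\max}/f_{\min}$ by a condition number that can be finite in the presence of zeros. We treat two settings together. In both, $f$ has degree $d\ge1$ and $F$ is an entire function on $\C^n$.
\begin{itemize}
\item \emph{Forms.} Here $f$ is a nonnegative form, $\Omega\subseteq\R^n$ is the unit sphere, and $F=f/\max_\Omega f$.
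\item \emph{The hypercube.} Here $f\ge0$ on $\cube$, $\Omega=\R^n$, and
\[F(\theta)=f(\cos\theta_1,\dots,\cos\theta_n)/\max\nolimits_{\cube}f.\]
\end{itemize}
Let $Z$ be the zero set of $F$ in $\Omega$. Put $\rho(a)=\min\{1,\,d\cdot\dist(a,Z)\}$, where the distance is Euclidean and $\rho=1$ if $Z$ is empty.

\begin{definition}\label{def:reg}
Let $m\ge1$ be an integer and $K\ge1$. We call $f$ \emph{$(m,K)$-regular} if
\begin{enumerate}
\item[(i)] all partial derivatives of $F$ of order less than $2m$ vanish on $Z$, and
\item[(ii)] $F\ge\rho^{2m}/K$ on $\Omega$.
\end{enumerate}
\end{definition}

If $Z$ is empty, we may take $K=f_{\max}/f_{\min}$. If $m=1$, then (i) is automatic and (ii) is the usual quadratic growth condition. We make no assumption on the dimension of $Z$, on its number of components, or on the complex zeros of $f$.

\begin{theorem}[Upper degree bound for forms]\label{thm:forms}
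Let $f$ be an $(m,K)$-regular form of degree $d$ in $n$ variables. Then there is a nonzero form $p\in\Sigma$ with $pf\in\Sigma$ and
\[\deg(pf)\le C_m\,n^{2m-1}d^2K^6,\]
where $C_m$ depends only on $m$. Under quadratic growth the bound is $O(nd^2K^6)$.
\end{theorem}

\begin{theorem}[Upper degree bound on the hypercube]\label{thm:cube}
Let $f$ be $(m,K)$-regular on $\cube$, of degree $d$. Then \eqref{eq:cert} holds with
\[r\le C_m\,n^{2m}d\,K^4.\]
\end{theorem}

Theorem~\ref{thm:cube} is stated for the preordering. In general, no choice of denominator in $\Sigma$ makes the quadratic module exact, and we determine the precise cost for the example of \cite{BS}.

\begin{theorem}[Lower degree bound]\label{thm:lower}
Let $n\ge2$, $0<\eps<1/9$ and $f_\eps=(1-x_1^2)(1-x_2^2)+\eps$. If $\sigma f_\eps\in\Q_r$ for some nonzero $\sigma\in\Sigma$, then
\[r\ge\tfrac1{57}\log\tfrac1{9\eps}.\]
Conversely, such a $\sigma$ exists with $r=O(\log(1/\eps))$.
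\end{theorem}

\noindent\textbf{Outline.}
Section~\ref{sec:related} compares these results with the literature and applies them to optimization. Section~\ref{sec:prelim} collects the analytic tools. Theorems~\ref{thm:forms} and~\ref{thm:cube} are proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:disc} describes what remains open.

\section{Related works and applications}\label{sec:related}

\subsection{Certificates with denominators}
Besides the general bound of \cite{LPR}, there are much stronger bounds on curves and on certain surfaces \cite{BSV,BSSV}. In arbitrary dimension, the closest result to ours is Reznick's theorem \cite{Rez}: if $f$ is a positive definite form, then $(x_1^2+\dots+x_n^2)^kf\in\Sigma$ for some $k=O(nd^2f_{\max}/f_{\min})$. For $m=1$, Theorem~\ref{thm:forms} has the same dependence on $n$ and $d$, and allows zeros. The price is a higher power of $K$ and a multiplier that depends on $f$. In the other direction, there are nonnegative quartics whose multipliers have degree at least linear in $n$ \cite{BGP}.

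\subsection{Certificates without denominators}
Baldi and Slot \cite{BS} proved that $f+\eps\in\Q_r$ for $r=O(1/\eps)$, and that $f_\eps$ requires $r=\Omega(\eps^{-1/8})$. The optimal order $\eps^{-1/4}$ is announced, with formal proofs, in \cite{TB}; see \cite{ZG} for the torus. Under the standard second-order optimality conditions one can take $\eps=0$ \cite{Nie}. Bach and Rudi \cite{BR} obtain explicit exponential convergence for trigonometric polynomials under a condition of this kind.

These conditions force the zeros to be isolated and nondegenerate, whereas Definition~\ref{def:reg} does not. For $m\ge2$, denominators are unavoidable in our class. Indeed, a positive definite quartic form that is not a sum of squares is $(2,K)$-regular on $\cube$ for some $K$. It lies in no $\T_r$, because the lowest homogeneous part of an element of $\T_r$ is a sum of squares.

\subsection{Lower degree bounds}
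The lower bounds of \cite{BS,TB} concern the case $\sigma=1$ of Theorem~\ref{thm:lower}. The new part of that theorem is the bound against arbitrary $\sigma$. The idea behind its converse, namely to remove products of constraints by rational functions of logarithmic degree, appears in \cite[Section~5]{ZG}.

\subsection{Applications to polynomial optimization}
For $f\in\R[x]$, set
\[f_{(r)}=\sup\{\lambda:\ p\cdot(f-\lambda)\in\T_r\text{ for some nonzero }p\in\T_r\}.\]
This is a lower bound on the minimum $f_{\min}$ of $f$ on $\cube$. For fixed $\lambda$, the condition is a semidefinite feasibility problem, after normalizing $\int_{\cube}p=1$. Theorem~\ref{thm:cube} gives the following.

\begin{corollary}
If $f-f_{\min}$ is $(m,K)$-regular on $\cube$, then $f_{(r)}=f_{\min}$ for all $r\ge C_mn^{2m}dK^4$.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $|\cdot|$ for the Hermitian norm of a vector or tensor, and $\|D^jG\|$ for the norm of a derivative as a multilinear map. The letters $C$ and $c$ denote positive constants that depend only on $m$ and may change from line to line. We put $N=n^{m-1}$.

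For $u\in\C^p$ let $[u]=u_1^2+\dots+u_p^2$, so that $|[u]|\le|u|^2$. We call $u$ \emph{$\lambda$-isotropic} if $|[u]|\le\lambda|u|^2$. Both $[u]$ and $|u|$ are multiplicative under tensor products. Hence, if $u$ is $\lambda$-isotropic, then so is $u\otimes u'$ for every $u'$, and $u^{\otimes M}$ is $\lambda^M$-isotropic.

For $L\ge1$ let
\[\Gamma_L=\{R\in\C:\ \re R\ge|R|/2,\ \ 1/L\le|R|\le L\}.\]

\begin{lemma}\label{lem:pair}
Let $v\in\C^p$, $R\in\Gamma_L$ and $y^2=-R[v]$. Then $(y,2^{j/2}v)$ is $\frac34$-isotropic for some integer $j$ with $|j|\le\lceil\log_2L\rceil$.
\end{lemma}
\begin{proof}
Choose $j$ with $t=2^{-j}|R|\in[1,2]$, and let $u=(y,2^{j/2}v)$. Then $[u]=(2^j-R)[v]$ and $|u|^2\ge(2^j+|R|)\,|[v]|$. Moreover,
\[\frac{|2^j-R|^2}{(2^j+|R|)^2}\le\frac{1-t+t^2}{(1+t)^2}\le\frac13.\qedhere\]
\end{proof}

\subsection{Bernstein-type inequalities}
\begin{lemma}\label{lem:bern}
Let $a\in\Omega$ and $G(w)=F(a+w/d)$. Then $\|D^jG(w)\|\le20j^j$ for all $j\ge1$ and $w\in\C^n$ with $|w|\le1$. On the same ball, the tensor-valued map $P=D^{2m-1}G$ satisfies $\|DP\|,\|D^2P\|\le CN$.
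\end{lemma}
\begin{proof}
We first check that $|G(w)|\le20$ for $|w|\le2$. Let $\xi,\eta\in\R^n$. For the hypercube, $\lambda\mapsto F(\xi+\lambda\eta)$ has exponential type at most $d|\eta|$ and is bounded by $1$ on $\R$. Thus $|F(\xi+i\eta)|\le e^{d|\eta|}$ and $|G|\le e^2$. For forms, the symmetric multilinear form of $F$ has norm $1$ on $\R^n$ by Banach's theorem \cite{Ban}. Thus $|F(\xi+i\eta)|\le(|\xi|+|\eta|)^d$ and $|G|\le e^{2\sqrt2}$.

Now apply Cauchy's estimate to $G(w+\lambda_1v_1+\dots+\lambda_jv_j)$, with unit vectors $v_i$ and $|\lambda_i|\le1/j$. For the last claim, note that the Hermitian norm of a tensor of order $2m-1$ is at most $n^{m-1}$ times its multilinear norm.
\end{proof}

\subsection{Skoda's division theorem}
For a holomorphic $n$-form $\omega$ on an $n$-dimensional complex manifold, let $|\omega|^2$ denote the measure $i^{n^2}\omega\wedge\bar\omega$. We need the following special case of the division theorem, in which all bundles are trivial.

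\begin{theorem}[Skoda \cite{Sko}, see also \cite{Dem}]\label{thm:skoda}
Let $X$ be a Stein manifold of dimension $n$, let $\psi$ be a smooth plurisubharmonic function on $X$, and let $k>n$. Let $u=(u_1,\dots,u_p)$ be holomorphic functions whose common zero set is nowhere dense. If $\omega$ is a holomorphic $n$-form with $I=\int_X|u|^{-2k-2}e^{-\psi}|\omega|^2<\infty$, then $\omega=\sum_ju_j\omega_j$ for holomorphic $n$-forms $\omega_j$ with
\[\sum_j\int_X|u|^{-2k}e^{-\psi}|\omega_j|^2\le\frac{k}{k-n}\,I.\]
\end{theorem}

The constant does not depend on $p$. This is essential, as our $p$ will be exponentially large.

\section{Proof of the upper degree bounds}\label{sec:upper}

\subsection{Overview of the proof}
We adjoin square roots of the constraints and of $-f$. A certificate for $f$ then follows from a nontrivial relation $\sum b_j^2=0$ on the resulting complex variety.

\medskip\noindent\textbf{a. From approximate to exact relations.}
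It suffices to find a tuple of real polynomials that is $\frac34$-isotropic at every complex point. Skoda's theorem turns it into an exact relation, at the cost of a factor $O(n)$ in the degree. The tuple may have common zeros, and this is what allows $f$ to vanish. The use of weighted Bergman spaces is inspired by the Hermitian Positivstellens\"atze of Quillen, Catlin--D'Angelo and Varolin \cite{Qui,CD,Var}.

\medskip\noindent\textbf{b. Analysis near the real points.}
Let $P$ be the tensor of derivatives of $F$ of order $2m-1$. Near $Z$, either $P$ is visibly not a multiple of a real tensor, or $F/[P]^m$ lies in a sector around the positive real axis.

\medskip\noindent\textbf{c. Assembling the tuple.}
Each alternative supplies a tuple that is $\frac34$-isotropic on part of the variety. Their tensor product is $\frac34$-isotropic everywhere.

\subsection{From approximate to exact relations}
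Let $h_1,\dots,h_s\in\R[x]$ be nonzero, and put $D=\frac12\sum_i\deg h_i$. Consider
\begin{align*}
Y&=\{(x,y)\in\C^n\times\C^s:\ y_i^2=h_i(x)\ne0\text{ for all }i\},\\
\A&=\R[x,y]/(y_1^2-h_1,\dots,y_s^2-h_s)=\bigoplus_{I\subseteq[s]}\R[x]\,y_I,
\end{align*}
where $y_I$ and $h_I$ denote products over $I$. The Stein manifold $Y$ is an unramified cover of $U=\{h_1\cdots h_s\ne0\}\subseteq\C^n$ with $2^s$ sheets. Elements of $\A$ are determined by their values on $Y$. We set
\[\deg\Big(\sum_Ib_Iy_I\Big)=\max_I\big(\deg b_I+\tfrac12\deg h_I\big),\]
so that $\deg(bb')\le\deg b+\deg b'$.

\begin{proposition}\label{prop:exact}
Let $u=(u_1,\dots,u_p)$ be elements of $\A$ of degree at most $\Delta$, with nowhere dense common zero set in $Y$. Suppose that $u(z)$ is $\frac34$-isotropic for every $z\in Y$. Then there are $\sigma_I\in\Sigma$, not all zero, with
\[\sum_{I\subseteq[s]}\sigma_Ih_I=0,\qquad\deg(\sigma_Ih_I)\le2\big((4n+2)\Delta+D+1\big).\]
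\end{proposition}

\begin{proof}
Let $H_k$ be the space of holomorphic functions $b$ on $Y$ with
\[\|b\|_k^2=\int_Y\frac{|b|^2}{|u|^{2k}}\,\frac{d\lambda(x)}{|y_1\cdots y_s|^2(1+|x|^2)^{n+1}}<\infty,\]
where $d\lambda$ is Lebesgue measure on each sheet. It is nonzero, since it contains the functions $u_j^ky_1\cdots y_s$.

\emph{The elements of $H_k$ are polynomials.} Write $b\in H_k$ as $\sum_Ib_Iy_I$ with $b_I$ holomorphic on $U$. The sum of $|b|^2$ over the sheets is $2^s\sum_I|b_I|^2|h_I|$. Also $|u|^2=O((1+|x|^2)^\Delta)$ on $Y$. Hence
\[\int_U|b_I|^2(1+|x|^2)^{-e-n-1}d\lambda<\infty,\qquad e=k\Delta+D-\tfrac12\deg h_I.\]
So $b_I$ is locally square integrable on $\C^n$, and extends to an entire function. Monomials are orthogonal for radial weights, so $b_I$ is a polynomial of degree less than $e+1$. Thus $H_k\subseteq\A\otimes\C$ consists of elements of degree at most $k\Delta+D+1$.

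The map $b(z)\mapsto\overline{b(\bar z)}$ is an antilinear isometry of $H_k$. Therefore $H_k$ is the complexification of the finite-dimensional Euclidean space $E_k=H_k\cap\A$. Put $S_k=\sum_ie_i^2\in\A$, where $(e_i)$ is an orthonormal basis of $E_k$.

\emph{Two comparisons.} Fix $k=4n$, and let $\Sigma'$ be the cone of sums of squares of elements of $E_{k+2}$. Let $\Phi:E\to E_{k+2}$ be a linear map from a Euclidean space $E$. In orthonormal bases $(e'_l)$ of $E$ and $(e_i)$ of $E_{k+2}$,
\begin{equation}\label{eq:gram}
\sum_l(\Phi e'_l)^2=\sum_{i,j}(\Phi\Phi^{\top})_{ij}\,e_ie_j.
\end{equation}

First let $\Phi:E_k\to E_{k+2}$ be multiplication by $[u]$. It has norm at most $\frac34$ by hypothesis, so $\Phi\Phi^\top\preceq\frac9{16}\mathrm{Id}$. By \eqref{eq:gram},
\begin{equation}\label{eq:first}
\tfrac9{16}S_{k+2}-[u]^2S_k\in\Sigma'.
\end{equation}

Next let $\Phi:E_k^{p\times p}\to E_{k+2}$ send $(b_{ij})$ to $\sum u_iu_jb_{ij}$. We apply Theorem~\ref{thm:skoda} twice, with $\psi=(n+1)\log(1+|x|^2)$, identifying $b$ with the form $b\,dx_1\wedge\dots\wedge dx_n/(y_1\cdots y_s)$. After taking real parts, every $b\in E_{k+2}$ has a preimage of squared norm at most $\kappa\|b\|_{k+2}^2$, where
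\[\kappa=\frac{k}{k-n}\cdot\frac{k+1}{k+1-n}<\frac{16}9.\]
This means that $\kappa\,\Phi\Phi^\top\succeq\mathrm{Id}$. The left side of \eqref{eq:gram} is $\sum_{i,j}u_i^2u_j^2S_k=[u]^2S_k$ again. Hence
\begin{equation}\label{eq:second}
\kappa[u]^2S_k-S_{k+2}\in\Sigma'.
\end{equation}

Adding $\kappa$ times \eqref{eq:first} to \eqref{eq:second} shows that a negative multiple of $S_{k+2}$ lies in $\Sigma'$. So $\sum_jb_j^2=0$ for some $b_j=\sum_Ib_{j,I}y_I\in E_{k+2}$, not all zero. The coefficient of $y_\emptyset$ in this relation is $\sum_I\sigma_Ih_I$, where $\sigma_I=\sum_jb_{j,I}^2$.
\end{proof}

\subsection{Analysis near the real points}
From now on $f$ is $(m,K)$-regular. The first two steps of the next proof show that the zero set is a manifold. For $m=1$, this is the known implication from quadratic growth to the Morse--Bott property \cite{RB}. We need it in a complex neighborhood of controlled size.

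\begin{lemma}\label{lem:local}
There are $c_0,C_0>0$, depending only on $m$, such that the following holds with $\tau=c_0/(K^2N)\le\frac12$. Let $\zeta\in Z$, $G(w)=F(\zeta+w/d)$ and $P=D^{2m-1}G$. Let $w\in\C^n$ with $|w|\le\tau$. If $P(w)$ is not $(1-\tau^2)$-isotropic, then
\[G(w)/[P(w)]^m\in\Gamma_{L_0},\qquad L_0=C_0(KN)^{2m}.\]
\end{lemma}

\begin{proof}
Let $Z'$ be the zero set of $G$ in $\R^n$. All derivatives of $G$ of order less than $2m$ vanish on $Z'$, and
\begin{equation}\label{eq:growth}
G(x)\ge\dist(x,Z')^{2m}/(2K)\quad\text{for real $x$ near }0.
\end{equation}
For the hypercube this is immediate from Definition~\ref{def:reg}, and for forms it follows by homogeneity. Let $H$ be the Taylor form of $G$ of degree $2m$ at $0$. Put $A=DP(0)$, $T=\ker A\subseteq\R^n$ and $V=T^\perp$.

\emph{Step 1: the tangent space.} Since $P=0$ on $Z'$, the $V$-component of $x\in Z'$ is $o(|x|)$ as $x\to0$. So for $v\in V$ we have $\dist(sv,Z')=(1-o(1))s|v|$ as $s\downarrow0$, and \eqref{eq:growth} bounds $H(v)$ from below. As $\langle Av,v^{\otimes(2m-1)}\rangle=(2m)!\,H(v)$, we obtain
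\begin{equation}\label{eq:ell}
H(v)\ge|v|^{2m}/(2K),\qquad|Av|\ge|v|/K\qquad(v\in V).
\end{equation}
The second inequality extends to $V_\C$, because $A$ is real. For $t\in T$ we have $H(t)=0$, so $G(st)=O(s^{2m+1})$. Then \eqref{eq:growth} gives
\begin{equation}\label{eq:tangent}
\dist(st,Z')=o(s)\qquad(t\in T).
\end{equation}

\emph{Step 2: the zero set is a graph.} Let $A^+$ be the pseudoinverse of $A$, which has norm at most $K$. Put $\Psi=A^+P:\C^n\to V_\C$. Then $\Psi(0)=0$, and $D\Psi(0)$ is the orthogonal projection $\pi$ onto $V_\C$. By Lemma~\ref{lem:bern}, $\|D\Psi-\pi\|\le\frac12$ on the ball of radius $2r_0$, where $r_0=c/(KN)$.

For $t\in T_\C$ with $|t|<r_0$, the map $v\mapsto v-\Psi(t+v)$ is therefore a contraction of the ball $|v|\le r_0$ in $V_\C$. Its fixed point $\gamma(t)$ is holomorphic in $t$, is real for real $t$, and satisfies $|\gamma(t)|\le|t|$. By uniqueness, all points of $Z'$ near $0$ lie on the graph of $\gamma$.

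We claim that $\varphi(t)=G(t+\gamma(t))$ vanishes identically. Otherwise, let $\varphi_e$ be its lowest nonzero Taylor form, of degree $e$, and choose $t\in T$ with $\varphi_e(t)\ne0$. By \eqref{eq:tangent}, $\varphi$ has zeros of the form $st+o(s)$ as $s\downarrow0$. But its value at such points is $s^e\varphi_e(t)+o(s^e)$, a contradiction.

So the real part of the graph lies in $Z'$. By the identity theorem, all derivatives of $G$ of order less than $2m$ vanish on the whole complex graph.

\emph{Step 3: Taylor expansion.} Take $c_0$ so small that $\tau<r_0$. Let $t$ be the $T_\C$-component of $w$, and write $w=t+\gamma(t)+v$ with $v\in V_\C$. The segment from $t+\gamma(t)$ to $w$ lies in the ball of radius $2\tau$. Expanding along it, Step~2 and Lemma~\ref{lem:bern} give
\begin{equation}\label{eq:taylor}
|G(w)-H(v)|\le C\tau|v|^{2m},\qquad|P(w)-Av|\le CN\tau|v|.
\end{equation}
For small $c_0$, it follows that
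\begin{equation}\label{eq:size}
|v|/(2K)\le|P(w)|\le CN|v|.
\end{equation}

\emph{Step 4: the phase.} Suppose that $|[P(w)]|>(1-\tau^2)|P(w)|^2$. In particular $v\ne0$. Choose $\alpha\in\C$ with $|\alpha|=1$ and $\alpha^2[P(w)]>0$. Write $\alpha P(w)=P'+iP''$ and $\alpha v=v'+iv''$ with real $P',P'',v',v''$. Then $|[P(w)]|=|P'|^2-|P''|^2$, so $|P''|\le\tau|P(w)|$. By \eqref{eq:ell}, \eqref{eq:taylor} and \eqref{eq:size},
\[|v''|\le K|Av''|\le CKN\tau|v|=Cc_0|v|/K.\]
Since $\alpha^{2m}H(v)=H(v'+iv'')$, we deduce from \eqref{eq:taylor} that
\[|\alpha^{2m}G(w)-H(v')|\le Cc_0|v|^{2m}/K.\]
For small $c_0$ we have $|v'|\ge|v|/2$, and by \eqref{eq:ell} the right side is at most $H(v')/4$. So the number $R=\alpha^{2m}G(w)$ satisfies $\re R\ge|R|/2$ and $c|v|^{2m}/K\le|R|\le C|v|^{2m}$. Finally,
\[G(w)/[P(w)]^m=R/|[P(w)]|^m,\qquad\tfrac12|P(w)|^2\le|[P(w)]|\le|P(w)|^2,\]
and the claim follows from \eqref{eq:size}.
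\end{proof}

We now write $P=d^{-(2m-1)}D^{2m-1}F$, which agrees with the map in Lemma~\ref{lem:local} after the change of variables. We keep the value of $\tau$.

\begin{proposition}\label{prop:tri}
There are $\delta=c/(K^3N)$ and $L=C(KN)^{4m+1}$ such that every $z\in\C^n$ with $\dist(z,\Omega)\le\delta/d$ satisfies at least one of the following:
\begin{enumerate}
\item[(A)] $F(z)\in\Gamma_L$;
\item[(B)] $P(z)$ is $(1-\tau^2)$-isotropic;
\item[(C)] $F(z)=R\,[P(z)]^m$ for some $R\in\Gamma_L$.
\end{enumerate}
If $Z$ is empty, then \textup{(A)} holds.
\end{proposition}

\begin{proof}
Put $\delta=c_1\tau/K$ with $c_1\le\frac12$. Choose $a\in\Omega$ with $|z-a|\le\delta/d$, and write $\rho=\rho(a)$. If $\rho<\tau/2$, then $z$ is within $\tau/d$ of a point of $Z$, and Lemma~\ref{lem:local} gives (B) or (C).

Suppose that $\rho\ge\tau/2$, so that $\delta\le\rho$. We claim that
\[|F(z)-F(a)|\le C\delta\rho^{2m-1}.\]
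For $\rho\ge\frac12$, this is Lemma~\ref{lem:bern} at $a$. For $\rho<\frac12$, let $\zeta\in Z$ be nearest to $a$, and put $G(w)=F(\zeta+w/d)$. Both $a$ and $z$ correspond to points with $|w|\le2\rho$. On that ball $\|DG\|\le C\rho^{2m-1}$, because $G$ vanishes to order $2m$ at $0$. This proves the claim.

Since $F(a)\ge\rho^{2m}/K$, a small choice of $c_1$ gives $|F(z)-F(a)|\le F(a)/4$. Together with $(\tau/2)^{2m}/K\le F(a)\le1$, this yields (A).
\end{proof}

\subsection{Proof of Theorems~\ref{thm:forms} and~\ref{thm:cube}}
We scale $f$ so that its maximum is $1$. Put $J=\lceil\log_2L\rceil\le CKN$ and $M'=\lceil\tau^{-2}\rceil$. If $Z$ is empty, we omit below all tuples involving $P$. If $Z$ is not empty, then $P$ is not identically zero. Otherwise $F$ would be a nonzero polynomial of degree less than $2m$ with a zero of order $2m$.

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Take $h=(g_1,\dots,g_n,-f)$, and denote the square roots by $y_1,\dots,y_n,y_0$. At every point of $Y$ there is a $\theta\in\C^n$ with
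\[x_i=\cos\theta_i,\qquad y_i=\sin\theta_i,\qquad y_0^2=-F(\theta),\]
and $\theta$ gives local coordinates on $Y$. A real trigonometric polynomial of total degree $e$ is an element of $\A$ of degree at most $e$. Let $M=\lceil d/\delta\rceil$, and let $u$ be the tensor product of the following tuples:
\begin{enumerate}
\item $(\cos M\theta_i,\ \sin M\theta_i)$, for $1\le i\le n$;
\item $(y_0,\ 2^{j/2})$, for $|j|\le J$;
\item $P^{\otimes M'}$;
\item $(y_0,\ 2^{j/2}P^{\otimes m})$, for $|j|\le J$.
\end{enumerate}
Each tuple has an entry that is a nonzero entire function of $\theta$. So the zero set of $u$ is nowhere dense.

We check that $u$ is $\frac34$-isotropic on $Y$. If $|\im\theta|>\delta/d$, then the product $u'$ of the tuples (1) has $[u']=1$ and
\[|u'|^2=\prod_i\cosh(2M\im\theta_i)\ge1+2M^2|\im\theta|^2\ge3.\]
Otherwise, Proposition~\ref{prop:tri} applies to $\theta$. In case (B), the tuple (3) is $e^{-1}$-isotropic. In cases (A) and (C), Lemma~\ref{lem:pair} shows that one of the tuples (2) or (4) is $\frac34$-isotropic.

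The entries of $u$ have degree at most
\[\Delta=nM+M'd+(2J+1)(m+1)d\le C(ndK^3N+dK^4N^2).\]
Proposition~\ref{prop:exact} gives a relation $\sum_I\sigma_Ih_I=0$ of degree $r\le Cn^{2m}dK^4$. Separating the terms that contain $-f$, it reads $q-pf=0$ with $p,q\in\T_r$. If $p=0$, then $q=0$ as well. Since all $g_I$ are positive inside $\cube$, all $\sigma_I$ would then vanish. Hence $p\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Here $d$ is even. Take $h=(-f)$, with square root $y_0$. Let $M=\lceil4d^2/\delta^2\rceil$ and $e=m(d-2m+1)$, and let $u$ be the tensor product of the following tuples:
\begin{enumerate}
\item $x^{\otimes M}$;
\item $(y_0,\ 2^{j/2}x^{\otimes d/2})$, for $|j|\le J$;
\item $P^{\otimes M'}$;
\item $(y_0\,x^{\otimes e},\ 2^{j/2}x^{\otimes d/2}\otimes P^{\otimes m})$, for $|j|\le J$.
\end{enumerate}
Again its zero set is nowhere dense. Each tuple is homogeneous under $(x,y_0)\mapsto(tx,t^{d/2}y_0)$ for $t\in\C\setminus\{0\}$, so this scaling preserves isotropy.

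If $[x]=0$, then the tuple (1) is $0$-isotropic. Otherwise we scale so that $[x]=1$, and write $x=\xi+i\eta$. Then $|\xi|^2=1+|\eta|^2$ and $|x|^2=1+2|\eta|^2$. If $|\eta|\ge\delta/(2d)$, then $|x|^{2M}\ge3$, so the tuple (1) is $\frac13$-isotropic.

If $|\eta|<\delta/(2d)$, then $\dist(x,\Omega)\le2|\eta|\le\delta/d$, and Proposition~\ref{prop:tri} applies. Since $[x]=1$ and $|x|\ge1$, the tensor powers of $x$ in (2) and (4) leave $[\,\cdot\,]$ unchanged and do not decrease the norm. As in the previous proof, one of the tuples (2), (3), (4) is therefore $\frac34$-isotropic.

The entries of $u$ have degree at most $\Delta\le Cd^2K^6N^2$. Proposition~\ref{prop:exact} gives $pf=q$ with $p,q\in\Sigma$, $p\ne0$ and $\deg q\le Cn^{2m-1}d^2K^6$. Taking the homogeneous parts of highest degree, we may assume that $p$ and $q$ are forms.
\end{proof}

\section{Proof of the lower degree bound}\label{sec:lower}

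We show that the coefficients of a certificate must be asymmetric across the edges of the square at every scale between $\sqrt\eps$ and $1$. The total asymmetry of a polynomial is limited by its degree.

\begin{lemma}\label{lem:asym}
Every nonzero univariate polynomial $p$ satisfies
\[\int_0^\infty\Big|\log\Big|\frac{p(-s)}{p(s)}\Big|\Big|\,\frac{ds}s\le\frac{\pi^2}2\deg p.\]
\end{lemma}
\begin{proof}
It suffices to treat $p=s-\zeta$ with $\zeta\in\C\setminus\{0\}$. The absolute value of the logarithm is then at most $\log\big|\frac{s+|\zeta|}{s-|\zeta|}\big|$. The integral of this bound is $2\int_0^1\log\frac{1+s}{1-s}\,\frac{ds}s=\pi^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $x_3,\dots,x_n\in(-1,1)$ so that $\sigma$ remains nonzero. This reduces the problem to $n=2$. In the coordinates $s=1-x_1$ and $t=1-x_2$, we have
\[\sigma\cdot(ab+\eps)=\sigma_0+\sigma_1a+\sigma_2b,\qquad a=s(2-s),\quad b=t(2-t),\]
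where $\sigma,\sigma_0,\sigma_1,\sigma_2$ are nonnegative and of degree at most $r$. Put $R_i=\sigma_i/\sigma$, and let $s,t\in[3\sqrt\eps,1]$, so that $ab\ge9\eps$. The inequalities below hold for almost all such $(s,t)$.

Evaluating the identity at $(s,t)$ and using the AM--GM inequality gives
\[R_1(s,t)R_2(s,t)\le\frac{(ab+\eps)^2}{4ab}.\]
At $(-s,t)$, the first constraint takes the value $-a'$, where $a'=s(2+s)\ge a$. So $R_1(-s,t)\ge b-\eps/a'\ge(ab-\eps)/a$. In the same way, $R_2(s,-t)\ge(ab-\eps)/b$. In particular $\sigma_1$ and $\sigma_2$ are nonzero, and
\[\frac{R_1(-s,t)}{R_1(s,t)}\cdot\frac{R_2(s,-t)}{R_2(s,t)}\ge4\Big(\frac{ab-\eps}{ab+\eps}\Big)^2\ge2.\]
Take logarithms and integrate against $ds\,dt/(st)$. We apply Lemma~\ref{lem:asym} to $\sigma_1$ and $\sigma$ in the variable $s$, and to $\sigma_2$ and $\sigma$ in the variable $t$. With $\ell=\frac12\log\frac1{9\eps}$, this gives $\ell^2\log2\le2\pi^2r\ell$. The lower bound follows, as $4\pi^2/\log2<57$.

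For the converse, let $\eta=\eps/3$ and $a_j=2^j\eta$, and put
\[S(t)=\sum_{j=0}^{\lceil\log_2(1/\eta)\rceil}\frac{a_j}{t^2+a_j^2}=\frac{B(t)}{A(t)},\qquad A=\prod_j(t^2+a_j^2).\]
Here $A$ and $B$ are sums of squares of degree $O(\log(1/\eps))$. Let $t\in[0,1]$. Summing geometric series gives $S(t)\le\min\{2/\eta,4/t\}$, and the first term with $a_j\ge t$ gives $S(t)\ge1/(4(t+\eta))$. So $U_i=(g_i+\eta)S(g_i)$ takes values in $[\frac14,6]$ for $x_i\in[-1,1]$. By the Markov--Luk\'acs theorem, the univariate polynomials $A(g_i)(U_i-\frac14)$ and $A(g_i)(6-U_i)$ lie in $\Q_r$ for $r=O(\log(1/\eps))$.

By Putinar's theorem \cite{Put} on the box $[\frac14,6]^2$, the product $U_1U_2$ has a representation, independent of $\eps$, in the quadratic module generated by $U_i-\frac14$ and $6-U_i$ for $i=1,2$. Substitute the expressions for $U_i$, and clear denominators by a fixed even power of $A(g_1)A(g_2)$. We obtain a nonzero $\sigma\in\Sigma$ with $\sigma\cdot(g_1+\eta)(g_2+\eta)\in\Q_r$ and $r=O(\log(1/\eps))$. It remains to note that
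\[f_\eps-(g_1+\eta)(g_2+\eta)=\eta(1-\eta+x_1^2+x_2^2)\in\Sigma.\qedhere\]
\end{proof}

\section{Discussion}\label{sec:disc}

\noindent\textbf{Removing the growth condition.}
We have not proved a bound polynomial in $n$ and $d$ for all nonnegative forms, and this remains the main question. Definition~\ref{def:reg} forces $Z$ to be smooth, and it excludes zeros whose order of vanishing depends on the normal direction, as for $x_1^2+x_2^4$. Proposition~\ref{prop:exact} has no such restriction, so the difficulty lies in constructing the tuple $u$. Since \cite{LPR} gives a bound independent of $K$, our bounds are of interest when $K$ is moderate compared with $n$ and $d$. We do not expect the exponents of $K$ to be optimal.

\medskip\noindent\textbf{Sums and products.}
If $p_1f_1=q_1$ and $p_2f_2=q_2$ are certificates, then $p_1p_2$ is a denominator for both $f_1+f_2$ and $f_1f_2$. The degrees add, so sums and products of polynomially many regular polynomials also have certificates of polynomial degree. Their zero sets may be singular.

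\medskip\noindent\textbf{Putinar-type certificates.}
For $f_\eps$, denominators lower the degree in the quadratic module from order $\eps^{-1/4}$ to order $\log(1/\eps)$, whereas the preordering needs only degree $4$. The polynomial $f_0$ is not regular. It would be interesting to know whether, for $m=1$, Theorem~\ref{thm:cube} holds with $p\in\Sigma$ and $q\in\Q_r$.

\end{document}
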